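# Lie Transformations Computed from a Power Series: Exact Asymptotics of the Optimal Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convergent power series tangent to the identity factors into Lie transformations with homogeneous generators. We find the asymptotic form of the best possible bound on these generators, including its constant. In Gjaja's normalization, his bound $K^n\exp[(\frac12+o(1))n\log^2n]$ is replaced by one that is attained and is asymptotic to $(\kappa K)^n/(2\sqrt e\,n)$, where $\kappa=5.016\ldots$. The factor $1/(2\sqrt e\,n)$ is universal. It occurs for every aperiodic majorant with an interior critical point, and for an open set of individual maps of one variable with complex coefficients. The product converges, and we also obtain the exact asymptotics of its worst truncation error.

## I. Introduction

Dragt and Finn [1] showed that a symplectic map given by a power series can be written, order by order, as a product of Lie transformations with homogeneous generators. The same construction applies to any map tangent to the identity; a later account of the formal theory is Ref. [2]. Conditions on the generators under which such products converge are given in Refs. [3,4].

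The converse problem, that of bounding the generators in terms of the series, was taken up by Gjaja [5]. His bound grows faster than every power of $n!$. He therefore computed an optimum truncation, and asked whether the divergence is real or is produced by the estimates. We know of no better published bound for this factorization.

Related products are better understood. For ordinary products $\prod(1+g_nz^n)$, Gingold and Knopfmacher [6] bound the radius of convergence by comparison with a series having negative coefficients. Factors are eliminated one at a time in the convergence proof for the Zassenhaus formula in Ref. [7]. Elimination is also used by Le Borgne and Marbach [8], who recently proved that Sussmann's product converges locally for analytic vector fields. We borrow both devices for a preliminary reduction to one variable.

Our main concern is the actual size of the generators, which a majorant argument does not determine. The difficulty is that the problem remains nonlinear at all orders. For the extremal map, the Taylor coefficients of the inverse behave like $n^{-3/2}\rho^{-n}$, with a prefactor that depends on the map. We show that the coefficients of the generators behave like $n^{-2}\rho^{-n}$, with the prefactor always equal to $1/(2\sqrt e)$.

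The proof treats elimination as a coarsening process in which the lowest order is repeatedly merged into higher ones. Passing to a logarithm is suggested by the work on such processes in Refs. [9,10], although here it does not linearize the problem. The cancellation argument in Section IV is the idea behind the zero–two law of Ornstein and Sucheston [11].

Section II fixes notation and makes the reduction. Section III derives an exact recursion relation. Section IV contains the main result, Theorem 4.1. Section V extends it to complex coefficients, Section VI treats the truncation error, and Section VII is a summary.

## II. Preliminaries

Let $P(z)=z+O(z^2)$, $z\in\mathbb C^d$. Its factorization is the formal identity

$$P(z)=e^{L_2}e^{L_3}\cdots z,\qquad L_n=\sum_j g^{(n)}_j(z)\frac{\partial}{\partial z_j},\tag{2.1}$$

where $g^{(n)}$ is homogeneous of degree $n$. We write $\mathcal M_n=e^{L_2}\cdots e^{L_n}$, with $\mathcal M_1$ the identity, and $\|z\|=\max_j|z_j|$. For a homogeneous polynomial map with components $F_j=\sum_r F_{rj}z^r$, put $|F|=\max_j\sum_r|F_{rj}|$. As in Ref. [5], the quantity to be estimated is

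$$\eta_n=n\,|g^{(n+1)}|.$$

We write $F\prec f$, where $f=\sum f_kx^k$, if the part of $F$ of degree $k$ has norm at most $f_k$ for every $k$. For series without constant terms, $F\prec f$ and $g\prec\gamma$ imply

$$(g\cdot\nabla)F\prec\gamma f',\qquad F\circ g\prec f\circ\gamma .\tag{2.2}$$

Both rules are immediate for a monomial $z^r$ and extend by summation.

Call $B(x)=\sum_{n\ge2}\beta_nx^n$, $\beta_n\ge0$, *admissible* if

(a) $B'(x_*)=1$ at some $x_*>0$ inside the disc of convergence, and

(b) the integers $n$ with $\beta_{n+1}>0$ have greatest common divisor 1.

We fix such a series and put

$$p(x)=x-B(x),\qquad \rho=p(x_*),\qquad \mu=x_*B''(x_*)\ge1 .$$

Let $\mathcal C_B$ be the class of maps, in all dimensions, with $P-z\prec B$. The hypothesis of Ref. [5] is that $P\in\mathcal C_B$ for the admissible series

$$B(x)=\sum_{n\ge1}\frac{K^n}{n}x^{n+1}=-x\log(1-Kx).\tag{2.3}$$

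Every convergent $P$ satisfies it for some $K$.

Let $P_n=e^{L_{n+1}}e^{L_{n+2}}\cdots z$. Then $P_n=z+g^{(n+1)}+R_n$, where $R_n=O(z^{n+2})$. Since $g^{(n+1)}=L_{n+1}z$,

$$P_{n+1}=e^{-L_{n+1}}P_n=z-\sum_{s\ge2}\frac{s-1}{s!}(-L_{n+1})^sz+e^{-L_{n+1}}R_n .\tag{2.4}$$

For the scalar map $P=p$ we denote $P_n$ by $p_n=x-B_n$, and $\eta_n$ by $\eta_n^*$.

**Lemma 2.1.** *Each $B_n$ has nonnegative coefficients, and $P_n-z\prec B_n$ for all $P\in\mathcal C_B$. In particular, $\eta_n^*$ is the maximum of $\eta_n$ over $\mathcal C_B$.*

*Proof.* The assertions hold for $n=1$. Assume them for $n$. Write $B_n=(\eta^*_n/n)x^{n+1}+C_n$ and $\Lambda=(\eta_n^*/n)x^{n+1}d/dx$. The generator for $p$ is $-\Lambda$, so Eq. (2.4) gives

$$B_{n+1}=\sum_{s\ge2}\frac{s-1}{s!}\Lambda^sx+e^\Lambda C_n .$$

This series has nonnegative coefficients. By (2.2) it majorizes $P_{n+1}-z$ term by term. ∎

The time-one map of $\Lambda$ is $\psi_n(x)=x(1-\eta_n^*x^n)^{-1/n}$, and $p_{n+1}=p_n\circ\psi_n$. Let $T_n$ be the inverse series of $p_n$, so that $T_n=\psi_n\circ T_{n+1}$.

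By (b) and the triangle inequality, $x_*$ is the only zero of $p'$ in $|x|\le x_*$. It is simple. Choose $X_1>x_*$ inside the disc of convergence so that it remains the only zero in $|x|\le X_1$. With $x_1=x_*$, define positive numbers by

$$x_{n+1}^{-n}=x_n^{-n}+\eta_n^*,\qquad X_{n+1}^{-n}=X_n^{-n}+\eta_n^* .\tag{2.5}$$

**Lemma 2.2.** *The function $p_n$ is analytic near the disc $|x|\le X_n$. The only zero of $p_n'$ in this disc is $x_n$, and it is simple. The series $T_n$ has nonnegative coefficients, and*

$$p_n(x_n)=\rho,\qquad T_n(\rho)=x_n,\qquad \rho<x_n\le(1+1/n)\rho .$$

*Proof.* The map $\psi_n$ is analytic near $|x|\le X_{n+1}$. It takes this disc into $|x|\le X_n$ and takes $x_{n+1}$ to $x_n$. It is injective, since $\psi_n(x)=\psi_n(x')$ forces $x^n=x'^n$ and then $x=x'$. The assertions about $p_n$ follow by induction.

Because $B_n$ has order at least $n+1$,

$$0<x_n-\rho=B_n(x_n)\le \frac{x_nB_n'(x_n)}{n+1}=\frac{x_n}{n+1}.$$

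Finally, the iteration $T\mapsto y+B_n(T)$, started at zero, increases coefficientwise to $T_n$. At $y=\rho$ it increases to the least positive root of $p_n(x)=\rho$, which is $x_n$. ∎

From here on, $C$ denotes positive constants depending only on $\mu$.

## III. A Recursion Relation for the Logarithm of the Derivative

In this section $d=1$. We allow complex coefficients, which will be needed in Section V. Write

$$L_{n+1}=-\frac{\lambda_n}{n}z^{n+1}\frac d{dz},\qquad \psi_n(z)=z(1-\lambda_nz^n)^{-1/n}.$$

Thus $\eta_n=|\lambda_n|$ and $P_{n+1}=P_n\circ\psi_n$. Given $z_n\ne0$, define $\omega_n(m)$ by

$$-\log P_n'(z_nu)=\sum_{m\ge n}\frac{\omega_n(m)}m u^m .\tag{3.1}$$

Set

$$c_n=\omega_n(n)=(n+1)\lambda_nz_n^n,\qquad q_n=\frac{c_n}{n+1+c_n},\qquad z_{n+1}=z_n(1-q_n)^{1/n}.\tag{3.2}$$

We shall always have $|q_n|<1$, and powers take their principal values. For $P=p$ we choose $z_1=x_*$. Then $\lambda_n=\eta_n^*$, $z_n=x_n$ and $0\le q_n<1$.

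Since $\lambda_nz_{n+1}^n=q_n$,

$$\frac{\psi_n(z_{n+1}u)}{z_n}=u\Big(\frac{1-q_n}{1-q_nu^n}\Big)^{1/n}=:\chi_n(u).$$

Define a matrix $A_n$, taking sequences indexed by $m\ge n$ to sequences indexed by $m\ge n+1$, through

$$\sum_{m>n}\frac{(A_n\varphi)(m)}m u^m=\sum_{k>n}\frac{\varphi(k)}k\chi_n(u)^k .\tag{3.3}$$

With $\xi=m/n$, the binomial series gives

$$(A_n\varphi)(m)=\sum_{0\le j<\xi-1}b_j\,\varphi(m-nj),\qquad b_j=\binom\xi j q_n^j(1-q_n)^{\xi-j}.\tag{3.4}$$

Now apply the chain rule to $P_{n+1}=P_n\circ\psi_n$. The term $m=n$ of (3.1) combines with $-\log\psi_n'$ to give

$$\frac{n+1}n\sum_{j\ge2}\Big(1-\frac1j\Big)q_n^ju^{nj}.$$

We obtain the exact relation

$$\omega_{n+1}=A_n\omega_n+s_n,\qquad s_n(nj)=(n+1)(j-1)q_n^j\quad(j\ge2),\tag{3.5}$$

where $s_n(m)=0$ if $n$ does not divide $m$.

We shall use the tails $t_j=1-\sum_{i<j}b_i$. Their derivatives with respect to $q_n$ telescope, which gives

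$$t_j=j\binom\xi j\int_0^{q_n}v^{j-1}(1-v)^{\xi-j}\,dv,\qquad1\le j<\xi .\tag{3.6}$$

For a sequence $\varphi$, put $\|\varphi\|=\sum_m|\varphi(m)|/m$.

**Lemma 3.1.** *If $0\le q_n<1$, then $A_n$ has nonnegative entries, its row sums are at most 1, and*

$$\|A_n\varphi\|\le\|\varphi\|-|\varphi(n)|/n .\tag{3.7}$$

*For $P=p$ we have $0\le\omega_n(m)\le\mu$. Moreover, for each fixed $n$, $\omega_n(m)-1$ decays exponentially in $m$.*

*Proof.* Let $l$ be the largest integer smaller than $\xi$. The row sum is $1-t_l$, and $t_l\ge0$ by (3.6). Applying (3.3) to $|\varphi|$ and setting $u=1$ proves (3.7).

For $P=p$,

$$\sum_m\omega_1(m)u^m=\frac{x_*uB''(x_*u)}{1-B'(x_*u)} .$$

The coefficients of $B'(x_*u)$ are nonnegative and sum to 1. By induction, those of $1/(1-B'(x_*u))$ lie in $[0,1]$. Hence $0\le\omega_1\le\mu$.

If $\xi=j$ is an integer, then $t_l=jq_n^{j-1}(1-q_n)+q_n^j$, while $s_n(m)=c_n(j-1)q_n^{j-1}(1-q_n)$. Thus $0\le s_n(m)\le c_nt_l$ for every $m$, and (3.5) preserves the bounds $0\le\omega_n\le\mu$.

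The last assertion holds because, by Lemma 2.2, $\log[p_n'(x_nu)/(1-u)]$ is analytic near the closed unit disc. ∎

We next construct the profile that $\omega_n$ approaches. Let $E(\xi)=1$ for $\xi\le1$, and determine $E$ for $\xi>1$ from the Volterra equation

$$E(\xi)=\frac12\int_{\xi-1}^{\xi}E(s)\,ds .\tag{3.8}$$

Up to a shift, this is Erlang's classical waiting-time tail for a queue with constant service time and load $1/2$. Note that $E(1+)=1/2$. Put $H_n(m)=1-E(m/n)$ for $m>n$, put $H_n(n)=1/2$, and define

$$f_n=\omega_n-H_n,\qquad \delta_n=f_n(n)=c_n-\tfrac12 .$$

**Lemma 3.2.** *Suppose that $n\ge11\mu$, $|c_n|\le\mu$ and $|1-q_n|\le1$. Then*

$$f_{n+1}=A_nf_n-\delta_nV_n+\varepsilon_n .\tag{3.9}$$

*The sequence $V_n$ is independent of $P$ and satisfies*

$$\|V_n\|=\frac1n,\qquad0\le V_n(m)\le\frac Cn e^{-m/(4n)},\qquad V_n(m)\ge\frac1{Cn}\quad(n<m\le2n).\tag{3.10}$$

*If $I_n$ is the indicator of $\{2n,2n+1\}$, then*

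$$|\varepsilon_n(m)|\le Cn^{-2}e^{-m/(4n)}+Cn^{-1}I_n(m).\tag{3.11}$$

*In particular, $\|\varepsilon_n\|\le Cn^{-2}$.*

The proof is in the Appendix. The lemma does not require $\delta_n$ to be small.

## IV. Asymptotics of the Bound for $\eta_n$

**Theorem 4.1.** *Let $B$ be admissible. The maximum $\eta_n^*$ of $\eta_n$ over $\mathcal C_B$ satisfies*

$$\eta_n^*\le\frac{\mu}{n+1}\,\rho^{-n}\quad(n\ge1),\qquad\qquad \eta_n^*\sim\frac{\rho^{-n}}{2\sqrt e\;n}\quad(n\to\infty).\tag{4.1}$$

*Furthermore, $x_n-\rho\sim\rho/(2n)$.*

The second term in (3.11) is not summable in the supremum norm. The following lemma handles it.

**Lemma 4.1.** *Let $S_i$ be nonnegative matrices with row sums at most 1, such that $S_i(m,k)=0$ unless $m-k\in\{0,i,2i,\dots\}$. For $0\le\sigma\le\frac12$, every entry of*

$$\sum_{n=a}^{N-1}n^{\sigma-1}S_{N-1}\cdots S_{n+1}I_n$$

*is at most $6a^{\sigma-1}$.*

*Proof.* Consider a Markov chain $k_N,k_{N-1},\dots$ that passes from $k_{i+1}$ to $k_i$ according to $S_i$ and is killed with the remaining probability. The entry with index $k_N$ is the expected sum of $n^{\sigma-1}$ over those $n\ge a$ for which $k_{n+1}\in\{2n,2n+1\}$.

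If $n'<n$ are two such indices, the chain has made a step of size at least $n'+1$ between them. Hence $2n+1-2n'\ge n'+1$, that is, $n\ge3n'/2$. On every path the sum is therefore at most $a^{\sigma-1}/(1-\sqrt{2/3})$. ∎

*Proof of Theorem 4.1.* Take $P=p$. By (3.2),

$$\eta_n^*=\frac{c_n}{n+1}\,x_n^{-n}.$$

The first part of (4.1) follows from $c_n\le\mu$ and $x_n>\rho$. For the rest we prove that $c_n\to\frac12$.

(i) *An equation for $\delta_n$.* Fix an integer $a\ge11\mu$. Put $U_{N,n}=A_{N-1}\cdots A_n$, with $U_{n,n}$ the identity. Iterating (3.9) and evaluating at $m=N$ gives

$$\delta_N=F_N-\sum_{n=a}^{N-1}\Gamma(N,n)\delta_n,\tag{4.2}$$

where

$$\Gamma(N,n)=(U_{N,n+1}V_n)(N),\qquad F_N=(U_{N,a}f_a)(N)+\sum_{n=a}^{N-1}(U_{N,n+1}\varepsilon_n)(N).$$

Summing (3.7) gives

$$\sum_{N\ge n}\frac{|(U_{N,n}\varphi)(N)|}N\le\|\varphi\|.$$

Consequently $\|F\|<\infty$ and $\sum_N\Gamma(N,n)/N\le1/n$. Thus $\Gamma$ is a nonnegative, strictly lower triangular operator of norm at most 1 for $\|\cdot\|$.

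(ii) *Summability.* For $n<N\le2n$ only $j=0$ contributes in (3.4). Since $q_i\le\mu/i$,

$$\Gamma(N,n)=V_n(N)\prod_{i=n+1}^{N-1}(1-q_i)^{N/i}\ge\frac1{Cn}.\tag{4.3}$$

For $3n/2\le N\le2n$ it follows that also

$$\Gamma^2(N,n)=\sum_{n<i<N}\Gamma(N,i)\Gamma(i,n)\ge\frac1{Cn}.$$

Hence $\sum_N N^{-1}\min\{\Gamma(N,n),\Gamma^2(N,n)\}\ge\gamma/n$, where $\gamma>0$ depends only on $\mu$. The identity $|x-y|=x+y-2\min(x,y)$ now gives

$$\|\Gamma^2-\Gamma\|\le2-2\gamma .$$

Equation (4.2) reads $\delta=F-\Gamma\delta$. Averaging it with its first iterate yields

$$\delta=F-\tfrac12\Gamma F+\tfrac12(\Gamma^2-\Gamma)\delta .\tag{4.4}$$

By triangularity we may restrict (4.4) to any finite range $a\le N\le M$. On that range it gives $\gamma\|\delta\|\le\frac32\|F\|$. Letting $M\to\infty$, we obtain

$$\sum_n|\delta_n|/n<\infty .\tag{4.5}$$

(iii) *Convergence.* The row sums of $U_{N,n}$ are at most 1. Equations (3.10), (3.11), (4.2) and Lemma 4.1 with $\sigma=0$ therefore give

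$$|\delta_N|\le|(U_{N,a}f_a)(N)|+\frac Ca+C\sum_{n\ge a}\frac{|\delta_n|}n .\tag{4.6}$$

We claim that the first term tends to zero as $N\to\infty$ with $a$ fixed. Since $f_a(k)\to0$ as $k\to\infty$, it suffices to show that the matrix element $U_{N,a}(N,k)$ tends to zero for each fixed $k$.

By (3.3), this element is at most $N/k$ times the coefficient of $u^N$ in $(\chi_a\circ\cdots\circ\chi_{N-1})^k$. Also

$$\chi_a\circ\cdots\circ\chi_{N-1}(u)=x_a^{-1}\,\psi_a\circ\cdots\circ\psi_{N-1}(x_Nu)\prec x_a^{-1}T_1(x_Nu).$$

The function $p$ has no zero in $0<|x|\le x_*$, so Lagrange's inversion formula gives

$$U_{N,a}(N,k)\le\frac{x_N^N}{x_a^k}\,\frac1{2\pi i}\oint_{|x|=x_*}\frac{x^{k-1}}{p(x)^N}\,dx .$$

Here $x_N^N\le e\rho^N$ by Lemma 2.2. By condition (b), $|p(x)|>\rho$ on the contour except at $x=x_*$. Dominated convergence proves the claim.

Letting $N\to\infty$ and then $a\to\infty$ in (4.6), and using (4.5), we find that $\delta_N\to0$.

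(iv) *The constant.* We now have $q_n\sim1/(2n)$. Since $x_n\to\rho$, Eq. (3.2) gives

$$\log\frac{x_n}\rho=-\sum_{i\ge n}\frac{\log(1-q_i)}i\sim\frac1{2n}.$$

Therefore $(n+1)\rho^n\eta_n^*=c_n(\rho/x_n)^n\to\frac12e^{-1/2}$. ∎

We specialize to the class considered in Ref. [5].

**Corollary 4.1.** *Let $W=1.557\ldots$ solve $W+\log W=2$, and let $\kappa=W/(W-1)^2=5.016\ldots$. If the part of $P$ of degree $n+1$ has norm at most $K^n/n$ for every $n\ge1$, then in every dimension*

$$\eta_n\le\eta_n^*\le\frac{1.43}{n+1}(\kappa K)^n,\qquad \eta_n^*\sim\frac{(\kappa K)^n}{2\sqrt e\;n}.$$

*The map $z+z\log(1-Kz)$ has $\eta_n=\eta_n^*$ for all $n$.*

*Proof.* For the series (2.3) put $W=1/(1-Kx_*)$. The equation $B'(x_*)=1$ becomes $W+\log W=2$. Then $K\rho=(W-1)^2/W$ and $\mu=W^2-1<1.43$. ∎

The factorization was introduced for symplectic maps, and one might expect a better bound for them. No such bound is independent of the dimension.

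**Proposition 4.1.** *Suppose that all $\beta_k$ are positive. For every $n$ there is a polynomial symplectic map in $\mathcal C_B$ with $\eta_n=\eta_n^*$.*

*Proof.* Take a rooted tree of depth $n$ in which each vertex of smaller depth has $M$ children. Attach canonical variables $(z_i,\zeta_i)$ to each vertex $i$. Let $\tilde B$ be $B$ truncated after degree $n+1$, and put

$$Y_i(z)=z_i-\frac1M\sum_{j\text{ a child of }i}\tilde B(z_j).$$

The map $(z,\zeta)\mapsto(Y(z),DY(z)^{-T}\zeta)$ is polynomial and symplectic. Each vertex has at most one parent, so the nonlinear part of the $\zeta$ components is majorized by $x\sum_{s=1}^n(\tilde B'(x)/M)^s$. Hence the map lies in $\mathcal C_B$ for large $M$.

Say that a homogeneous map of degree $k$ has *value* $f$ if its component $z_i$ has two properties. It involves only variables $z_j$ with $\operatorname{depth}j\le\operatorname{depth}i+k-1$. It equals $fx^k$ at $z=(x,\dots,x)$ whenever $\operatorname{depth}i\le n+1-k$.

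Through degree $n+1$, the homogeneous parts of our map have the coefficients of $p$ as values. If $F$ has degree $k$ and value $f$, and $g$ has value $h$, then Euler's identity shows that $(g\cdot\nabla)F$ has value $kfh$. The values therefore obey the scalar recursion (2.4). So the root component of $g^{(n+1)}$ equals $-(\eta_n^*/n)x^{n+1}$ at $z=(x,\dots,x)$, which gives $\eta_n\ge\eta_n^*$. ∎

## V. Maps with Complex Coefficients

Positivity was used throughout Section IV, but the law (4.1) survives arbitrary small complex perturbations.

**Theorem 5.1.** *Let $B$ be admissible, and let $X>x_*$ lie inside its disc of convergence. There are $\epsilon,\sigma>0$ with the following property. Suppose that $P(z)=z+O(z^2)$ is analytic in the disc $|z|<X$ of $\mathbb C$, and that $|P-p|<\epsilon$ there. Let $w_*$ be the value of $P$ at its critical point near $x_*$. Then*

$$\lambda_n=\frac{w_*^{-n}}{2\sqrt e\;n}\big(1+O(n^{-\sigma})\big).\tag{5.1}$$

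For $P=p$ this supplies an error term in (4.1). For other maps it goes beyond the majorant even at the exponential level. For example, $z-z^2+tz^3$ with small $t>0$ has $w_*=\frac14+\frac t8+O(t^2)$, whereas its smallest majorant has $\rho=\frac14-\frac t8+O(t^2)$.

**Lemma 5.1.** *There are $\theta,\sigma>0$, depending only on $\mu$, with the following property. Let $a\ge\max(11\mu,1/\theta)$. Suppose that $|f_a(m)|\le Ge^{-m/(4a)}$ for $m\ge a$, and that $|\delta_n|\le\theta$ for $a\le n<N$. Then*

$$|f_N(m)|\le C_1N^{-\sigma}e^{-m/(8N)}\qquad(m\ge N),\tag{5.2}$$

*where $C_1$ depends only on $\mu$, $a$ and $G$.*

*Proof.* We shall choose a small $\nu\in(0,1]$, set $\sigma=\nu/50$, and then take $\theta$ small in terms of $\nu$. For $n\ge N$, define $A_n$ using the value $c_n=\frac12$. This does not affect (4.2) up to index $N$. For all $n\ge a$,

$$n|q_n|=\tfrac12+O(\theta),\qquad n\log|1-q_n|=-\tfrac12+O(\theta).$$

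In particular, Lemma 3.2 applies for $a\le n<N$. We shall use the inequality $\frac12(e^{1/8}-1)-\frac18<-\frac1{20}$ twice.

(i) *Columns.* For $k>n$, Eq. (3.3) gives

$$\sum_m\frac km|A_n(m,k)|u^m=u^k\Big(\frac{|1-q_n|}{1-|q_n|u^n}\Big)^{k/n}.$$

At $u=1$ this is at most $e^{C\theta k/n^2}$. At $u=e^{1/(8n+8)}$ it is at most $e^{k/(8n)-k/(20n^2)}$.

Consider $\Phi(s)=e^{C\theta s}+\nu e^{k/(8n)-s/20}$ for $0\le s\le k/n^2$. If $C\theta\le\nu/200$, the second term is at least $\nu$ times the first. Hence $\Phi'\le(C\theta-\nu/40)\Phi\le-\sigma\Phi$, and $\Phi(k/n^2)\le e^{-\sigma/n}\Phi(0)$. For the norms

$$\|\varphi\|_n=n^\sigma\sum_{m\ge n}\big(1+\nu e^{m/(8n)}\big)\frac{|\varphi(m)|}m$$

we therefore have

$$\|A_n\varphi\|_{n+1}\le\|\varphi\|_n-n^{\sigma-1}|\varphi(n)| .$$

Moreover, $\|V_n\|_{n+1}\le(1+C\nu)n^{\sigma-1}$ and $\|\varepsilon_n\|_{n+1}\le Cn^{\sigma-2}$.

Now measure the sequences in (4.2) by the norm $\sum n^{\sigma-1}|\cdot|$. As in step (i) of Theorem 4.1, $\Gamma$ has norm at most $1+C\nu$. Up to index $N$, the norm of $F$ is bounded in terms of $\mu,a,G$.

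(ii) *Cancellation.* The product formula in (4.3) still holds. Its modulus is at least $1/(Cn)$ and its argument is $O(\theta)$. For $3n/2\le i\le2n$, both $\Gamma(i,n)$ and $\Gamma^2(i,n)$ thus lie in the sector $|\arg|\le\pi/4$ and have modulus at least $1/(Cn)$. In this sector,

$$|x-y|\le|x|+|y|-\tfrac12\min(|x|,|y|).$$

It follows that

$$\|\Gamma^2-\Gamma\|\le(1+C\nu)^2+(1+C\nu)-\gamma',$$

where $\gamma'>0$ depends only on $\mu$. Fix $\nu$ so that the right side is less than 2. Equation (4.4) then bounds $\sum_{n=a}^Nn^{\sigma-1}|\delta_n|$ in terms of $\mu,a,G$.

(iii) *Rows.* The row sum bound of Lemma 3.1 implies, by homogeneity, that $\sum_{j<\xi-1}\binom\xi jx^jy^{\xi-j}\le(x+y)^\xi$ for $x,y>0$. Hence

$$\sum_k|A_n(m,k)|e^{-k/(8n)}\le e^{-\xi/8}\big(|1-q_n|+|q_n|e^{1/8}\big)^\xi\le e^{-m/(8n+8)}e^{-m/(20n^2)} .$$

The matrices

$$S_n(m,k)=(1+1/n)^\sigma e^{m/(8n+8)}|A_n(m,k)|e^{-k/(8n)}$$

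therefore satisfy the hypotheses of Lemma 4.1. For $\tilde f_n(m)=n^\sigma e^{m/(8n)}|f_n(m)|$, Eq. (3.9) gives

$$\tilde f_{n+1}\le S_n\tilde f_n+Cn^{\sigma-1}\big(|\delta_n|+n^{-1}+I_n\big).$$

Iterating, and using (ii) and Lemma 4.1, we obtain (5.2). ∎

*Proof of Theorem 5.1.* We may take $X_1<X$. First consider $p$, and put $y_n=n\log(X_n/x_n)>0$. By (2.5),

$$y_{n+1}=\frac{n+1}n\Big[y_n-\log\big(1+q_n(e^{y_n}-1)\big)\Big].$$

The right side increases with $y_n$. For large $n$ we have $q_n\le0.6/(n+1)$, because $c_n\to\frac12$. Also $e^y-1\le1.3y$ on $[0,\frac12]$. Hence

$$y_{n+1}\ge\Big(1+\frac1{5n}\Big)\min\big(y_n,\tfrac12\big),$$

and $y_n>\frac12$ for all large $n$. Fix $a\ge\max(11\mu,1/\theta)$ such that $y_a>\frac12$ and such that $|\delta_n|\le\theta/2$ for all $n\ge a$, for the map $p$.

Now perturb $p$. The numbers $\lambda_1,\dots,\lambda_{a-1}$ depend continuously on $P$. For small $\epsilon$, the function $P_a=P\circ\psi_1\circ\cdots\circ\psi_{a-1}$ is therefore close to $p_a$ near the disc $|z|\le X_a$. By Lemma 2.2 and Rouché's theorem, $P_a'$ has exactly one zero $z_a$ in that disc. It lies near $x_a$, and $P_a(z_a)=w_*$. We start (3.2) from this point.

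The function $\log[P_a'(z_au)/(1-u)]$ is bounded on $|u|\le e^{1/(2a)}$, uniformly in $P$. Cauchy's inequality and the bound $E(\xi)\le2^{1-\xi}$ from the Appendix give $|f_a(m)|\le Ge^{-m/(4a)}$, with $G$ independent of $P$.

Choose $M\ge a$ with $C_1M^{-\sigma}\le\theta$. By continuity we can decrease $\epsilon$ so that $|\delta_n|\le\theta$ for $a\le n\le M$. Lemma 5.1 then propagates this inequality to every $n\ge a$, and (5.2) holds for all $N\ge a$. In particular $c_n=\frac12+O(n^{-\sigma})$. By (3.2), $z_n$ has a limit $z_\infty\neq0$, and

$$z_n=z_\infty\exp\Big(\frac1{2n}+O(n^{-1-\sigma})\Big).$$

This gives (5.1) with $z_\infty$ in place of $w_*$.

It remains to identify the limit. By (5.2), $\omega_n(m)-1=O(e^{-m/(8n)})$ uniformly in $n$. Hence $P_n(z_nu)$ is analytic near $|u|\le1$. Since $\operatorname{Re}q_n<1$, we have $|\chi_n(u)|\le1$ on $[0,1]$. The identity $P_{n+1}(z_{n+1}u)=P_n(z_n\chi_n(u))$ thus continues to $u=1$, and $P_n(z_n)=w_*$ for all $n\ge a$.

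By (3.1), $P_n'(z_nu)$ is uniformly bounded on $[0,1)$ and tends pointwise to 1. Therefore

$$\frac{w_*}{z_n}=\int_0^1P_n'(z_nu)\,du\longrightarrow1 .\qquad∎$$

## VI. Truncation Error

We return to arbitrary dimension. Let $Q_n$ be the inverse series of $P_n$, and let $\phi_n=e^{L_{n+1}}z$. Formally,

$$\mathcal M_nz=\phi_{n-1}\circ\cdots\circ\phi_1(z),\qquad Q_{n+1}=\phi_n\circ Q_n .$$

**Theorem 6.1.** *Let $P\in\mathcal C_B$. The series $Q_1(w)$ converges absolutely for $\|w\|\le\rho$. The set $\Omega$ of its values there contains the polydisc $\|z\|\le r_0$, where $r_0+B(r_0)=\rho$. For $z\in\Omega$, each Lie series $\phi_n$ converges absolutely at the point to which it is applied. With $y=\|P(z)\|$ and $t=y/\rho\le1$,*

$$\|P(z)-\mathcal M_nz\|\le T_n(y)-y\le\frac\rho n\,t^{n+1}.\tag{6.1}$$

*The first inequality is an equality for $P=p$ and $z=T_1(y)$. As $n\to\infty$,*

$$T_n(y)-y\sim\frac{\rho\,t^{n+1}}{2\sqrt e\,(1-t)\,n^2}\quad(0<t<1),\qquad T_n(\rho)-\rho\sim\frac\rho{2n}.\tag{6.2}$$

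*Proof.* Compare $Q_n=w-(P_n-\mathrm{id})\circ Q_n$ with $T_n=y+B_n\circ T_n$, degree by degree. Lemma 2.1 and (2.2) give $Q_n\prec T_n$. For $\|w\|\le\rho$ it follows that $Z_n=Q_n(w)$ is defined and $\|Z_n\|\le x_n$. Absolute convergence also gives $P(Z_1)=w$, and $Q_1(P(z))=z$ for $\|z\|\le r_0$.

From $B_n'(x_n)=1$ we get $\eta_n^*x_n^n\le n/(n+1)$. Since $\phi_n\prec\psi_n$, the series $\phi_n$ converges absolutely at $Z_n$, and its sum is $Z_{n+1}$. Thus $\mathcal M_nz=Z_n$ at $z=Z_1$, which proves the first inequality and the case of equality.

The series $T_n(y)-y$ has nonnegative coefficients and order at least $n+1$. It is therefore at most $t^{n+1}(x_n-\rho)$, and Lemma 2.2 gives the second inequality.

For fixed $0<t<1$, write

$$T_n(y)-y=\sum_{k\ge n}\big[\psi_k(T_{k+1}(y))-T_{k+1}(y)\big].$$

Since $T_{k+1}(y)=y+O(t^k)$, the $k$th term is asymptotic to $\eta_k^*y^{k+1}/k$. By Theorem 4.1 this is asymptotic to $\rho t^{k+1}/(2\sqrt e\,k^2)$. Summation gives the first relation in (6.2). The second is part of Theorem 4.1. ∎

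For the class (2.3) one finds $r_0>0.168/K$.

The restriction $\|P(z)\|\le\rho$ cannot be relaxed within $\mathcal C_B$. For $P=p$, successive truncations satisfy $\eta_n^*=Z_{n+1}^{-n}-Z_n^{-n}$ on any branch. By (4.1) they cannot have a limit of modulus greater than $\rho$.

## VII. Summary

Theorem 4.1 determines asymptotically the largest norm that a Lie generator can have under an admissible bound on the power series. The exponential rate is set by the critical value of $x-B(x)$, and the remaining factor is always $1/(2\sqrt e\,n)$. Under the hypothesis of Ref. [5] the bound is attained in one dimension, and at each order by a polynomial symplectic map. The same law holds for an open set of maps of one variable with complex coefficients.

The question raised in Ref. [5] is thereby answered: the divergence was an effect of the estimates. The truncation error tends to zero on a fixed neighborhood of the origin, at the worst-case rate (6.2).

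Two questions remain open. We have not found the asymptotics for an arbitrary individual map, since Theorem 5.1 is local and concerns one variable. Also, the dimension in Proposition 4.1 grows with the order, so symplectic maps of a fixed dimension may obey a smaller bound.

## Appendix: Proof of Lemma 3.2

*The profile.* For $\xi>1$ put $D(\xi)=E(\xi-1)-E(\xi)$. By (3.8), $E$ is continuous on $(1,\infty)$, and $E'=-D/2$ there except at $\xi=2$. Hence

$$D(\xi)=\tfrac12e^{(\xi-1)/2}\quad(1<\xi\le2),\qquad D(\xi)=\frac12\int_{\xi-1}^\xi D(s)\,ds\quad(\xi>2).$$

Neither $E$ nor $D$ can have a first zero, so both are positive. Thus $E$ is nonincreasing, and (3.8) gives $E(\xi)\le\frac12E(\xi-1)$. It follows that

$$E(\xi)\le2^{1-\xi},\qquad D(\xi)\le2^{2-\xi},\qquad\int_1^\infty D=2E(1+)=1 .\tag{A1}$$

The function $D$ has a single jump, at $\xi=2$, where it is continuous from the left. Elsewhere it is piecewise smooth with $|D'(\xi)|\le C2^{-\xi}$. In particular it has bounded variation, and

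$$J_n:=\frac1n\sum_{m>n}D(m/n)=1+O(1/n).$$

Define $V_n(m)=\xi D(\xi)/(nJ_n)$, where $\xi=m/n$. Then (3.10) holds.

*The action of $A_n$.* The hypotheses give $|q_n|\le1/10$ and $q_n=c_n/n+O(n^{-2})$. Let $l$ be the largest integer smaller than $\xi$. Since $b_j=t_j-t_{j+1}$ and $E(\xi-l)=1$, summation by parts in (3.4) yields

$$(A_nH_n)(m)=1-E(\xi)-\sum_{j=1}^lt_jD(\xi-j+1).$$

On the segment from $0$ to $q_n$ we have $|1-v|\le1$. Equation (3.6) therefore gives

$$t_1=\xi q_n+O(\xi^2|q_n|^2),\qquad |t_j|\le\frac{(\xi|q_n|)^j}{j!}.$$

By (A1), the terms with $j\ge2$ contribute at most

$$2^{1-\xi}\sum_{j\ge2}\frac{(2\xi|q_n|)^j}{j!}\le Cn^{-2}\xi^22^{-\xi}e^{\xi/5}\le Cn^{-2}e^{-\xi/4}.$$

Thus

$$(A_nH_n)(m)=1-E(\xi)-\frac{c_n}n\,\xi D(\xi)+O(n^{-2}e^{-\xi/4}).\tag{A2}$$

*The change of scale.* For $m\ge n+1$,

$$H_{n+1}(m)=1-E(\xi)-\frac12\int_{m/(n+1)}^{m/n}D(s)\,ds .$$

The interval of integration has length $\xi/(n+1)$ and lies above $\xi/2$. Its interior contains the point 2 only when $m=2n+1$. For all other $m$,

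$$H_{n+1}(m)=1-E(\xi)-\frac1{2n}\,\xi D(\xi)+O(n^{-2}e^{-\xi/4}).\tag{A3}$$

For $m=2n+1$ the same formula holds with an error $O(1/n)$.

*Conclusion.* By (3.5), $s_n(2n)=O(1/n)$, and $s_n(nj)=O(n^{-2}j10^{-j})$ for $j\ge3$. Also

$$f_{n+1}=A_nf_n+(A_nH_n-H_{n+1})+s_n .$$

By (A2) and (A3), the middle term equals $-\delta_n\xi D(\xi)/n$ up to errors allowed by (3.11). Replacing $\xi D(\xi)/n$ by $V_n(m)$ costs a further $O(n^{-2}e^{-\xi/4})$. This proves (3.9) and (3.11). ∎
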